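\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title[A short proof of maximal restriction]{A short proof of the low-dimensional maximal restriction principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{abstract}
We give a short proof of Ramos's restriction theorem for maximal operators of convolution type on the circle, in the full range of exponents. A weighted Cauchy--Schwarz inequality controls the maximal function of $\widehat f$ by an explicit positive kernel. Besides this, only the inequalities of H\"older and Hausdorff--Young and one change of variables are needed. The same kernel gives Ramos's theorems on $r$-averages and on the sphere in $\R^3$.
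\end{abstract}
\maketitle

\section{Introduction}

A \emph{restriction estimate} for a surface $S\subset\R^d$ is an inequality
\[
\|\widehat f\,\|_{L^q(S)}\le C\|f\|_{L^p(\R^d)},\qquad f\in\mathcal S(\R^d).
\]
It assigns a trace on $S$ to the Fourier transform of each $L^p$ function. To recover that trace \emph{pointwise} from averages of $\widehat f$, one wants the same inequality with a maximal function of $\widehat f$ on the left.

M\"uller, Ricci and Wright \cite{MRW} began the study of such inequalities with plane curves. Vitturi \cite{Vitturi} treated spheres, Kova\v{c} and Oliveira e Silva \cite{KOS} added variational bounds, and Kova\v{c} \cite{Kovac} showed that any restriction estimate with $p<q$ implies a maximal one, for averaging measures with enough Fourier decay. In these estimates the absolute value is taken after averaging, and moving it inside costs part of the range of $p$. Ramos removed this loss on the circle, first for averages over rectangles \cite{Ramos1} and then for dilates of a general measure \cite{Ramos2}. His proofs estimate the square of the adjoint of a linearized maximal operator. Fraccaroli \cite{Fraccaroli} and Jesurum \cite{Jesurum} have since adapted that scheme to convex curves and to the moment curve.

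In this note we prove the four theorems of \cite{Ramos2} by a more direct argument, which works with a single function $f$ and with positive measures.

\subsection{Two-dimensional results}
For a finite positive Borel measure $\mu$ on $\R^d$, write $\mu_t(E)=\mu(t^{-1}E)$ and
\[
M_\mu g(x)=\sup_{t>0}|g|*\mu_t(x)=\sup_{t>0}\int|g(x-ty)|\dd\mu(y).
\]
The main theorem is the following.

\begin{theorem}[Ramos]\label{meas2}
Assume that $M_\mu$ is bounded on $L^m(\R^2)$ for every $m>2$. If $1\le p<\frac43$ and $1\le q\le p'/3$, then
\[
\|M_\mu\widehat f\,\|_{L^q(\Sp^1)}\le C_{p,\mu}\|f\|_{L^p(\R^2)}.
\]
\end{theorem}

The hypothesis holds for arc length on the circle, by Bourgain's theorem \cite{Bourgain}. The choice $\mu=\delta_0$ gives the classical restriction theorem for the circle \cite{Fefferman,CS,Zygmund}, which our proof does not assume.

The companion result concerns $M_rg=(M|g|^r)^{1/r}$, where $M$ is the centered Hardy--Littlewood maximal operator.

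\begin{theorem}[Ramos]\label{r2}
If $1\le r\le2$, $1\le p<\frac43$ and $1\le q\le p'/3$, then
\[
\|M_r\widehat f\,\|_{L^q(\Sp^1)}\le C_{p,r}\|f\|_{L^p(\R^2)}.
\]
\end{theorem}

Both theorems rest on Lemma \ref{kernel}. For either maximal operator $\M$, it provides a kernel $K\in L^{p'/2}$ such that
\[
\Big(\int\M\widehat f\dd\lambda\Big)^2\le\iint K(x-y)\dd\lambda(x)\dd\lambda(y)
\]
for \emph{every} finite positive measure $\lambda$. Up to a constant and a reflection, $K$ is obtained by applying $\M$ twice to the Fourier transform of $|f|^{2-p}$. The circle enters only afterwards, in an estimate that involves neither Fourier transforms nor maximal functions.

\subsection{Three-dimensional results}
Lemma \ref{kernel} holds in every dimension. Together with the Tomas--Stein inequality, which is also used for this purpose in \cite{Ramos2}, it gives the other two theorems in a few lines.

\begin{theorem}[Ramos]\label{meas3}
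Assume that $M_\mu$ is bounded on $L^2(\R^3)$. If $1\le p\le\frac43$, then
\[
\|M_\mu\widehat f\,\|_{L^2(\Sp^2)}\le C_{p,\mu}\|f\|_{L^p(\R^3)}.
\]
\end{theorem}

\begin{theorem}[Ramos]\label{r3}
If $1\le r\le 2$, $1\le p\le\frac43$ and $(r,p)\ne(2,\frac43)$, then
\[
\|M_r\widehat f\,\|_{L^2(\Sp^2)}\le C_{p,r}\|f\|_{L^p(\R^3)}.
\]
\end{theorem}

Section \ref{compare} compares the proofs with the original ones and gives the sources of the ideas they use.

\subsection{Notation}
We put $\widehat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\dd x$, so that the Hausdorff--Young inequality reads $\|\widehat w\|_m\le\|w\|_{m'}$ for $m\ge2$. Primes denote conjugate exponents, and $\sigma$ is arc length on $\Sp^1$ or surface measure on $\Sp^2$.

As in \cite{Ramos2}, the theorems are a priori estimates for Schwartz functions. General $f\in L^p$ are discussed in Section \ref{general}. Until then, maximal operators are applied only to functions whose modulus is bounded and lower semicontinuous. They preserve this class by Fatou's lemma, so all maximal functions below are everywhere defined Borel functions.

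Since $|\widehat f|\le\|f\|_1$, the case $p=1$ of each theorem is immediate. We therefore assume that $1<p\le\frac43$ and $\|f\|_p=1$, and we fix
\[
m=\frac{p'}2\in[2,\infty),\qquad\text{so that}\qquad m'=\frac{p}{2-p}.
\]

\section{Proof of Theorems \ref{meas2} and \ref{r2}}

\subsection{Proof of Theorem \ref{meas2}}
We first construct the kernel.

\begin{lemma}\label{kernel}
Let $\M=M_\mu$ be bounded on $L^m(\R^d)$, with norm $A$. There is a Borel function $K\ge0$, depending on $f$, such that $\|K\|_m\le4A^2$ and
\begin{equation}\label{energy}
\Big(\int\M\widehat f\dd\lambda\Big)^2\le\iint K(x-y)\dd\lambda(x)\dd\lambda(y)
\end{equation}
for every finite positive Borel measure $\lambda$ on $\R^d$.
\end{lemma}

\begin{proof}
Set
\[
w=|f|^{2-p},\qquad G(x)=(\M\widehat w)(-x),\qquad K=4\M G.
\]
The function $w$ is integrable and $\|w\|_{m'}=1$, so $\|K\|_m\le4A^2\|\widehat w\|_m\le4A^2$.

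Let $\nu$ be any finite positive measure. Write $|\widehat f|=\varepsilon\widehat f$ with $\varepsilon$ Borel and $|\varepsilon|=1$. As $|f|=|f|^{p/2}w^{1/2}$, Fubini's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{cs}
\Big(\int|\widehat f|\dd\nu\Big)^2=\Big|\int f\,\widehat{\varepsilon\nu}\Big|^2\le\int w\,|\widehat{\varepsilon\nu}|^2\le\iint|\widehat w(\xi-\eta)|\dd\nu(\xi)\dd\nu(\eta),
\end{equation}
where the last step expands the square.

Now we choose $\nu$. Enumerate the positive rationals, and let $\rho_x=\mu_t$ for the first $t$ with $|\widehat f|*\mu_t(x)\ge\frac12\M\widehat f(x)$. Such a $t$ exists by continuity in $t$, and it is a Borel function of $x$. Thus
\begin{equation}\label{choice}
|\widehat f|*\rho_x(x)\ge\tfrac12\M\widehat f(x),\qquad |g|*\rho_x\le\M g\ \text{ everywhere, for all }g.
\end{equation}
Define $\nu$ by $\int g\dd\nu=\int g*\rho_x(x)\dd\lambda(x)$. Integrating \eqref{choice}, we get, for every $z\in\R^d$,
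\[
\int|\widehat f|\dd\nu\ge\frac12\int\M\widehat f\dd\lambda,\qquad
\int|g(\xi-z)|\dd\nu(\xi)\le\int\M g(x-z)\dd\lambda(x).
\]
The first inequality bounds the left side of \eqref{cs} from below. The second, used once in each variable, bounds the right side by
\[
\iint\M\widehat w(x-\eta)\dd\lambda(x)\dd\nu(\eta)=\iint G(\eta-x)\dd\nu(\eta)\dd\lambda(x)\le\iint\M G(y-x)\dd\lambda(y)\dd\lambda(x).
\]
This proves \eqref{energy}.
\end{proof}

Next we estimate the right side of \eqref{energy} for measures on the circle.

\begin{lemma}\label{circle}
Let $2<m<\infty$ and $q=2m/3$. For Borel functions $K,h\ge0$,
\[
\iint_{\Sp^1\times\Sp^1}K(x-y)h(x)h(y)\dd\sigma(x)\dd\sigma(y)\le C_m\|K\|_{L^m(\R^2)}\|h\|_{L^{q'}(\Sp^1)}^2.
\]
\end{lemma}

\begin{proof}
Put $u=h^{q'}$ and normalize so that $\int u\dd\sigma=1$. For $x=e^{i\theta}$ and $y=e^{i\varphi}$, the map $(\theta,\varphi)\mapsto x-y$ has Jacobian $k=|\sin(\theta-\varphi)|$. It takes each nonzero value at most twice, because two distinct circles meet in at most two points. Hence $\iint K(x-y)^m\,k\dd\sigma\dd\sigma\le2\|K\|_m^m$. Let $a=m'/m=m'-1\in(0,1)$, and note that $m'/q'=1-a/2$. By H\"older's inequality, the integral in the statement is at most
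\[
2^{1/m}\|K\|_m\,J^{1/m'},\qquad J=\iint\big(u(x)u(y)\big)^{1-a/2}k^{-a}\dd\sigma(x)\dd\sigma(y).
\]

For $U\ge V\ge0$ and $s>0$, we have
\begin{equation}\label{pointwise}
(UV)^{1-a/2}s^{-a}\le UV+\psi_U(s),\qquad\psi_U(s):=\min\{U^{2-a}s^{-a},\,s^{-2}\}.
\end{equation}
Indeed, the left side is at most $UV$ if $UVs^2\ge1$, and at most both entries of the minimum otherwise. The function $\psi_U$ is nonincreasing, and splitting at $s=1/U$ shows that $\int_0^\infty\psi_U=cU$ with $c=1+\frac1{1-a}$. Since $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$,
\[
\int_{\Sp^1}\psi_U(k)\dd\sigma(y)=4\int_0^{\pi/2}\psi_U(\sin\theta)\dd\theta\le2\pi cU.
\]
By symmetry, $J$ is at most twice the integral over $\{u(x)\ge u(y)\}$. Applying \eqref{pointwise} there with $(U,V,s)=(u(x),u(y),k)$ gives $J\le2(1+2\pi c)$.
\end{proof}

We can now prove the theorem. As $\sigma$ is finite, it suffices to take $q=p'/3=2m/3$. Here $m>2$, because $p<\frac43$. The function $F=\M\widehat f$ is bounded, so we may use $\lambda=F^{q-1}\sigma$ in Lemma \ref{kernel} and $h=F^{q-1}$ in Lemma \ref{circle}. This yields
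\[
\|F\|_{L^q(\Sp^1)}^{2q}\le4C_mA^2\,\|F\|_{L^q(\Sp^1)}^{2q-2},
\]
that is, $\|F\|_{L^q(\Sp^1)}\le2C_m^{1/2}A$. \qed

\subsection{Proof of Theorem \ref{r2}}\label{raverages}
Apart from the $L^m$ bound, the proof of Lemma \ref{kernel} needs only a Borel family of positive measures $\rho_x$, of bounded mass, that satisfies \eqref{choice}. We exhibit one for $\M=M_r$, in any dimension.

Let $\mu$ be normalized Lebesgue measure on the unit ball. Then $M_1=M_\mu$, so we may assume $r>1$. As before, choose a rational $t(x)$ with
\[
N(x):=\Big(\int|\widehat f(x-y)|^r\dd\mu_{t(x)}(y)\Big)^{1/r}\ge\tfrac12M_r\widehat f(x).
\]
Put
\[
\mathrm d\rho_x(y)=\big(|\widehat f(x-y)|/N(x)\big)^{r-1}\dd\mu_{t(x)}(y),
\]
with $\rho_x=0$ if $N(x)=0$. Then $|\widehat f|*\rho_x(x)=N(x)$. The density of $\rho_x$ has norm at most $1$ in $L^{r'}(\mu_{t(x)})$, so H\"older's inequality gives $\rho_x(\R^d)\le1$ and $|g|*\rho_x\le M_rg$.

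By the Hardy--Littlewood maximal theorem, $M_r$ is bounded on $L^m$ when $r<m$. Therefore \emph{Lemma \ref{kernel} holds for $\M=M_r$ whenever $1\le r<m$}. In Theorem \ref{r2} we have $r\le2<m$, and the last paragraph of the previous proof applies unchanged. \qed

\section{Proof of Theorems \ref{meas3} and \ref{r3}}

\subsection{Proof of Theorem \ref{meas3}}
H\"older's inequality gives
\[
(M_\mu g)^{m/2}\le\mu(\R^3)^{m/2-1}M_\mu(|g|^{m/2}).
\]
So $\M=M_\mu$ is bounded on $L^m(\R^3)$, and Lemma \ref{kernel} applies. Let $F=\M\widehat f$ and $\lambda=F\sigma$, and let $\tau$ be the image of $\lambda\times\lambda$ under $(x,y)\mapsto x-y$. This measure is supported in the ball $B=\{|z|\le2\}$, and $\widehat\tau=|\widehat{F\sigma}|^2$.

The Tomas--Stein inequality (see \cite{Tomas} and \cite[Chapter IX]{Stein}) states that
\[
\|\widehat{h\sigma}\|_{L^4(\R^3)}\le C\|h\|_{L^2(\Sp^2)}\qquad\text{for all }h\in L^2(\Sp^2).
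\]
By Plancherel's theorem, $\tau$ therefore has a density of $L^2$ norm at most $C^2\|F\|_{L^2(\Sp^2)}^2$. Now \eqref{energy} gives
\[
\|F\|_{L^2(\Sp^2)}^4\le\int K\dd\tau\le C^2\|K\|_{L^2(B)}\|F\|_{L^2(\Sp^2)}^2.
\]
Since $F$ is bounded and $\|K\|_{L^2(B)}\le|B|^{1/2-1/m}\cdot4A^2$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{r3}}
The hypotheses imply $r<m$. By Section \ref{raverages}, Lemma \ref{kernel} holds for $\M=M_r$, and the argument just given applies to $F=M_r\widehat f$. \qed

\section{Comments and generalizations}

\subsection{Comparison with the earlier proofs}\label{compare}
In \cite{Ramos2}, Theorem \ref{meas2} is first dualized into a bound for an oscillatory integral whose multiplier varies along the circle. That integral is squared, and the multipliers are transported to a disc by inverting $(x,y)\mapsto x+y$. A second duality argument gives a Hausdorff--Young inequality for the resulting variable-coefficient operator. The change of variables is then undone, and the proof closes with the Hardy--Littlewood--Sobolev theorem and an interpolation. Each of the other three theorems has its own linearized operator and adjoint, and two more lemmas are needed for them.

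Here the adjoints and the variable-coefficient operators are replaced by the single line \eqref{cs}, and the ordinary Hausdorff--Young inequality is applied to one explicit function. The choices of radii and phases are gone before the surface appears, which is why one lemma serves all four theorems. The numerical inequality \eqref{pointwise} replaces the Hardy--Littlewood--Sobolev theorem, and there is no interpolation step.

The individual ingredients have earlier sources. Inequality \eqref{cs} is a weighted, continuous form of the Hal\'asz--Montgomery inequality \cite[Chapter 1]{Montgomery}, and the factorization $|f|=|f|^{p/2}w^{1/2}$ is the usual passage from $L^p$ to weighted $L^2$. The measurable choice of radii is the Kolmogorov--Seliverstov--Plessner device, brought to this subject in \cite{MRW}. The twice-iterated maximal function appears in \cite{Vitturi}, the use of the phase of $\widehat f$ in \cite{Ramos1}, and the density of Section \ref{raverages} in \cite{Ramos2}. Lemma \ref{circle} is the dual form of the convolution estimate behind the classical theorem \cite{Fefferman,CS,Zygmund}, and the Jacobian computation comes from there. The bound for $J$ is a special case of the Hardy--Littlewood--Sobolev inequality. Our splitting at $s=1/U$ is in the manner of Hedberg \cite{Hedberg}, with symmetry taking the place of his maximal function. Without maximal functions, restriction estimates for general measures with convolution powers in a Lebesgue space were proved by Chen \cite{Chen}.

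\subsection{Other families of averages}
The proof does not use the dilation structure. Let $(\mu^{(j)})$ be any sequence of positive measures on $\R^2$ with bounded masses, and let $\M g=\sup_j|g|*\mu^{(j)}$. Choosing the first suitable index $j$ gives \eqref{choice}, and so
\[
\|\M\widehat f\,\|_{L^{p'/3}(\Sp^1)}\le C_p\,\|\M\|_{L^{p'/2}\to L^{p'/2}}\,\|f\|_p,\qquad1<p<\tfrac43 .
\]
Averages over centered axis-parallel rectangles with rational sides give the strong maximal function. Thus this one inequality contains both Theorem \ref{meas2} and the main estimate of \cite{Ramos1}.

\subsection{General functions in $L^p$}\label{general}
For $f\in L^p$, take Schwartz functions $f_n\to f$ in $L^p$ with $\widehat{f_n}\to\widehat f$ almost everywhere. Represent $\widehat f$ by $\lim\widehat{f_n}$ where the limit exists, and by $0$ elsewhere. Fatou's lemma gives $\M\widehat f\le\liminf\M\widehat{f_n}$ at every point. By Fatou's lemma again, this Borel majorant has $L^q(\sigma)$ norm at most $C\|f\|_p$. So all four theorems extend to $f$, with the same constants.

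If $f$ is also integrable, we can take $f_n\to f$ in $L^1$ as well, and the representative is then the continuous one. For $M_r$, and for absolutely continuous $\mu$, the representative does not matter. In general some choice is necessary, as $\mu=\delta_0$ shows.

\end{document}
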